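# On mixed moments of the Riemann zeta-function of every even degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, unconditionally, that for almost all $\alpha>0$
$$\int_0^T|\zeta(\tfrac12+it)|^4\,|\zeta(\tfrac12+i\alpha t)|^2\,dt\sim\frac1{2\pi^2}\,T\log^5T .$$
More generally, we allow any number of factors $|\zeta(\frac12+i\alpha_jt)|^2$, and obtain all lower order terms together with a power saving. The main step is a large values estimate for the Mellin transform of $E'(t)$, where $E(t)$ is the error term in the mean square formula for $|\zeta(\frac12+it)|$.

## 1. Introduction and statement of results

Let $\gamma$ be Euler's constant, and put
$$\ell(t)=\log\frac t{2\pi}+2\gamma,\qquad E(T)=\int_0^T\big(|\zeta(\tfrac12+it)|^2-\ell(t)\big)\,dt. \tag{1.1}$$
Apart from the mean square, the only moment of $|\zeta(\frac12+it)|$ with a known asymptotic formula is the fourth. D.R. Heath-Brown [5], sharpening Ingham's theorem, proved that
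$$\int_0^T|\zeta(\tfrac12+it)|^4\,dt=TP_4(\log T)+O_\varepsilon(T^{7/8+\varepsilon}), \tag{1.2}$$
where $P_4$ has degree four and leading coefficient $1/(2\pi^2)$. Throughout, $\varepsilon>0$ is arbitrarily small.

For higher moments even the exponent of $T$ is unknown. Heath-Brown [4] bounded the twelfth moment by $T^{2+\varepsilon}$. A. Ivić [8] derived this bound again from the fifth moment of Jutila's function $E^*(t)$, which compares $E(t)$ with the error term in the divisor problem. Recently de Faveri and Pandey [3] lowered the exponents for all moments of order greater than $4$ and at most $12$.

One may also let the zeta factors move apart. J. Pliego [14] obtained asymptotic formulas for products of three factors $\zeta(\frac12+ia_jt)$, and V. Kovaleva [11] for two squares with a large shift. For higher degrees there are the upper bounds of Ng, Shen and Wong [13] and of Curran [2], which assume the Riemann Hypothesis. Our main result is an unconditional asymptotic formula in every even degree above four.

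**THEOREM 1.** *There is an absolute constant $\delta>0$ with the following property. Let $k\ge1$. For almost all $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_k)\in(0,\infty)^k$ we have, as $T\to\infty$,*
$$\int_0^T|\zeta(\tfrac12+it)|^4\prod_{j=1}^k|\zeta(\tfrac12+i\alpha_jt)|^2\,dt=TP_{\boldsymbol\alpha}(\log T)+O_{\boldsymbol\alpha}(T^{1-\delta}). \tag{1.3}$$
*Here $P_{\boldsymbol\alpha}$ is the polynomial of degree $k+4$ and leading coefficient $1/(2\pi^2)$ determined by*
$$P_{\boldsymbol\alpha}(x)+P_{\boldsymbol\alpha}'(x)=\big(P_4(x)+P_4'(x)\big)\prod_{j=1}^k\Big(x+\log\frac{\alpha_j}{2\pi}+2\gamma\Big). \tag{1.4}$$
*The exceptional $\boldsymbol\alpha$ form a set of Hausdorff dimension less than $k$.*

**Corollary 1.** For almost all $\alpha>0$,
$$\int_0^T|\zeta(\tfrac12+it)|^4|\zeta(\tfrac12+i\alpha t)|^2\,dt\sim\frac1{2\pi^2}\,T\log^5T. \tag{1.5}$$

In these formulas $\boldsymbol\alpha$ is fixed and is not averaged over. Fubini's theorem readily gives the upper bound $T^{1+\varepsilon}$ for almost all $\boldsymbol\alpha$, so the content of the theorem is the asymptotic formula.

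Exceptions do occur: (1.5) is false for $\alpha=1$, since the sixth moment is $\gg T\log^9T$. The method says nothing new about the sixth moment itself, and it does not exhibit any particular admissible $\alpha$.

Theorem 1 is a case of a result for general weights.

**THEOREM 2.** *Let $0<\eta\le\frac12$. Let $\mu$ be a nonnegative Borel measure on $[1,\infty)$ such that the numbers $\mu_n=\mu([n,n+1))$ satisfy*
$$\sum_{n\le T}\mu_n\ll_\varepsilon T^{1+\varepsilon},\qquad\sum_{n\le T}\mu_n^2\ll T^{3/2-\eta}. \tag{1.6}$$
*Then, for all $\boldsymbol\alpha\in(0,\infty)^k$ outside a set of Hausdorff dimension less than $k$,*
$$\int_{[1,T]}\prod_{j=1}^k|\zeta(\tfrac12+i\alpha_jt)|^2\,d\mu(t)=\int_{[1,T]}\prod_{j=1}^k\ell(\alpha_jt)\,d\mu(t)+O_{\boldsymbol\alpha,\mu,\eta}(T^{1-c_1\eta}), \tag{1.7}$$
*where $c_1>0$ is absolute.*

For $d\mu=|\zeta(\frac12+it)|^4dt$ we verify (1.6) by a bound $T^{3/2-\eta}$ for the eighth moment. The results of [4] and [8] give only $T^{3/2+\varepsilon}$, so the saving obtained in [3] is essential to our argument. Discrete measures are also allowed.

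**Corollary 2.** Let $1\le\lambda<2$. For almost all $\boldsymbol\alpha\in(0,\infty)^k$,
$$\sum_{n\le N}\prod_{j=1}^k|\zeta(\tfrac12+i\alpha_jn^\lambda)|^2\sim N(\lambda\log N)^k .$$

To see this, put the mass $n^{\lambda-1}$ at $n^\lambda$. Then (1.6) holds with $\eta=1/\lambda-1/2$, and partial summation removes the weights from (1.7).

Theorem 2 depends on the following estimate.

**THEOREM 3.** *Let $0<\eta\le\frac12$, let $\varphi$ be a real smooth function with compact support in $(0,\infty)$, and put*
$$M(y)=\int_0^\infty E'(t)\,\varphi(t/T)\,t^{iy}\,\frac{dt}t .$$
*If $\omega$ is measurable, $0\le\omega\le1$ and $\int_{\mathbb R}\omega(y)\,dy\le T^{1/2-\eta}$, then*
$$\int_{\mathbb R}\omega(y)|M(y)|^2\,dy\ll_{\eta,\varphi}T^{-c_2\eta}, \tag{1.8}$$
*where $c_2>0$ is absolute.*

For $\varphi\ne0$ the integral of $|M|^2$ over the whole line has order $\log^4T$. Thus any set of measure $T^{1/2-\eta}$ carries a negligible part of it.

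In the divisor problem the analogue of $M(y)$ is essentially a Dirichlet polynomial, and the Halász–Montgomery method (see [12]) applies directly. Here the frequencies are the numbers $\log\log(m/n)$. We first map many intervals of fractions $m/n$ onto a single interval by unimodular substitutions, and then apply that method. The combination of a Farey dissection with a mean value estimate is familiar from the work of Jutila [10] and from the Bombieri–Iwaniec method (see [6]). For earlier work on Mellin transforms of powers of $|\zeta(\frac12+it)|$, see [9].

## 2. The necessary lemmas

From now on $T$ is large and $L=\log T$. The letter $C$ denotes absolute constants, which may change from line to line. Implied constants may depend on $\eta$ and $\varphi$.

**LEMMA 1** (de Faveri–Pandey [3]). *We have*
$$\int_0^T|\zeta(\tfrac12+it)|^8\,dt\ll_\varepsilon T^{28/19+\varepsilon}.$$

Indeed, suppose that $|\zeta(\frac12+it)|\ge V$ at $R$ points of $[T,2T]$ which are at least $1$ apart. Theorem 1.3 of [3] states that
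$$R\ll_\varepsilon T^{24/17+\varepsilon}V^{-128/17}\qquad(T^{7/60}\le V\le T^{5/38}).$$
For smaller $V$ we use $R\ll T^{1+\varepsilon}V^{-4}$, and for larger $V$ we use $R\ll T^{2+\varepsilon}V^{-12}$. In all three ranges $RV^8\ll T^{28/19+\varepsilon}$.

**LEMMA 2.** *For $t\ge1$,*
$$E'(t)=2\sum_{\substack{(m,n)=1\\ m\ne n}}\frac{(m/n)^{it}}{\sqrt{mn}}\,W\Big(\frac{2\pi mn}t\Big)+O(t^{-2/3}), \tag{2.1}$$
*where, for any $\sigma>0$,*
$$W(x)=\frac1{2\pi i}\int_{(\sigma)}x^{-w}\zeta(1+2w)(1-4w^2)e^{w^2}\frac{dw}w . \tag{2.2}$$
*The function $W$ is real, and $W(x)\ll_\sigma x^{-\sigma}$.*

*Proof.* Define $W_0$ by (2.2) without the factor $\zeta(1+2w)$. The approximate functional equation [1, Lemma 1] reads
$$|\zeta(\tfrac12+it)|^2=2\sum_{m,n\ge1}\frac{(m/n)^{it}}{\sqrt{mn}}\,W_0\Big(\frac{2\pi mn}t\Big)+O(t^{-2/3}).$$
Summation over the greatest common divisor of $m$ and $n$ turns $W_0$ into $W$. The term $m=n=1$ is then $2W(2\pi/t)$. Moving the line of integration to $\Re w=-1$ shows that it equals $\ell(t)+O(1/t)$. ∎

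**LEMMA 3** (Gallagher; see [12, Chapter 1]). *Let $I$ be $[0,1]$ or $\mathbb R$, and let $F\in C^1(I)$. If the points of $\mathcal X\subset I$ are at least $\Delta$ apart, where $0<\Delta\le1$, then*
$$\sum_{x\in\mathcal X}|F(x)|^2\ll\Delta^{-1}\int_I|F|^2+\int_I|FF'| .$$

For the last lemma, let $f$ be a function on $\mathbb R$ with
$$\|f\|_2\le1,\qquad\|f\|_1\le T^{1/4-\eta/2}. \tag{2.3}$$
Let $\Re w=1/L$ and $|\Im w|\le L$, and define
$$u(t)=\int_{\mathbb R}f(y)t^{iy}\,dy,\qquad U(\theta)=\int_0^\infty\varphi(t/T)(t/T)^wu(t)e^{it\theta}\,\frac{dt}t . \tag{2.4}$$
Plancherel's theorem gives $\int_0^\infty|u(t)|^2dt/t\le2\pi$, and hence
$$U(\theta)\ll1,\qquad\int_{\mathbb R}|U|^2\ll T^{-1},\qquad\int_{\mathbb R}|U'|^2\ll T. \tag{2.5}$$
Note that $U'/(iT)$ again has the form (2.4), with $v\varphi(v)$ in place of $\varphi(v)$.

**LEMMA 4.** *Let $L\le B\le J\le T^{\eta/5}$. Let $\theta_j,\rho_j$ be finitely many smooth functions on $[0,1]$. Suppose that the $\theta_j$ are positive and increasing, that their ranges have disjoint interiors, and that*
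$$B^{-1}\ll\theta_j\ll B,\qquad\theta_j'\gg\frac1{BJ},\qquad\theta_j',\theta_j'',\theta_j'''\ll\frac BJ,\qquad\rho_j,\rho_j',\rho_j''\ll B. \tag{2.6}$$
*Put $\kappa_j=\theta_j''/\theta_j'-\theta_j'/\theta_j$. Suppose that, for each $j$, all but $O(B)$ indices $h$ satisfy*
$$|\kappa_j(x)-\kappa_h(x)|\ge\tfrac14J^{-2}\qquad(0\le x\le1). \tag{2.7}$$
*If the points of $\mathcal X\subset[0,1]$ are at least $\Delta$ apart, where $0<\Delta\le1$, then*
$$\sum_{x\in\mathcal X}\Big|\sum_j\rho_j(x)U(\theta_j(x))\Big|^2\ll B^C\Big(1+\frac J{T\Delta}\Big). \tag{2.8}$$

*Proof.* Write $X\lesssim X'$ for $X\ll B^CX'$. By (2.6) and the disjointness of the ranges, there are $\lesssim J$ indices.

We begin with a formula for $U(\theta)$ when $B^{-1}\ll\theta\ll B$. With $\varphi_1(v)=\varphi(v)v^{w-1}$ we have
$$U(\theta)=\int_{\mathbb R}f(y)T^{iy}\int_0^\infty\varphi_1(v)e^{i(T\theta v+y\log v)}\,dv\,dy .$$
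Put $v_0=-y/(T\theta)$. Uniformly in $y$, the inner integral is
$$e^{i\pi/4}\Big(\frac{2\pi v_0}{T\theta}\Big)^{1/2}\varphi_1(v_0)\,e^{iy(\log v_0-1)}+O(B^CT^{-1}),$$
where the main term is read as zero if $v_0\le0$. This follows from stationary phase when $v_0$ lies in a fixed compact neighbourhood of the support of $\varphi$ in $(0,\infty)$, and from one integration by parts otherwise. Therefore
$$U(\theta)=T^{-1/2}\int_{-\infty}^0f_1(y)\,a(y,\theta)\,\theta^{-iy}\,dy+O\big(B^CT^{-1}\|f\|_1\big). \tag{2.9}$$
Here $|f_1|=|f|$ and $a(y,\theta)=(2\pi v_0/\theta)^{1/2}\varphi_1(v_0)$. Both $a$ and $\partial a/\partial\theta$ are $\lesssim1$, and they vanish unless $|y|\asymp T\theta$. In particular,
$$U(\theta)\ll B^CT^{-1/4}\qquad(B^{-1}\ll\theta\ll B). \tag{2.10}$$

Let $F(x)=\sum_j\rho_j(x)U(\theta_j(x))$. We shall show that
$$\int_0^1|F(x)|^2\,dx\lesssim J/T. \tag{2.11}$$
Expand the square. By the inequality $2|zz'|\le|z|^2+|z'|^2$, the pairs $j,h$ for which (2.7) fails contribute
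$$\lesssim\sum_j\int_0^1|U(\theta_j(x))|^2dx\lesssim J\int_{\mathbb R}|U|^2\ll J/T .$$

For a pair satisfying (2.7) we insert (2.9) twice. This leads to integrals
$$\int_0^1g(x)e^{i\Phi(x)}\,dx,\qquad\Phi=-y_1\log\theta_j+y_2\log\theta_h,$$
in which $g,g'\lesssim1$ and $T\lesssim|y_1|,|y_2|\lesssim T$. Since $(\log\theta_j)''=\kappa_j(\log\theta_j)'$, we have
$$\Phi''-\kappa_h\Phi'=y_1\frac{\theta_j'}{\theta_j}(\kappa_h-\kappa_j).$$
As $\kappa_h\lesssim1$, it follows that $\max(|\Phi'|,|\Phi''|)\ge\Lambda$ on $[0,1]$, where $\Lambda\asymp B^{-C}TJ^{-3}$.

We also have $\Phi'',\Phi'''\lesssim T/J$. So $[0,1]$ can be cut into $\lesssim J^2$ intervals on which both $\Phi'$ and $\Phi''$ have total variation at most $\Lambda/2$. Throughout each such interval, one of $|\Phi'|,|\Phi''|$ is at least $\Lambda/2$. In the first case integration by parts bounds the integral over that interval by $\lesssim\Lambda^{-1}$. In the second case the second derivative test (see [7, Chapter 2]) bounds it by $\lesssim\Lambda^{-1/2}$. Hence
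$$\int_0^1g(x)e^{i\Phi(x)}\,dx\lesssim J^{7/2}T^{-1/2}.$$
The pairs satisfying (2.7), including the error terms from (2.9), therefore contribute
$$\lesssim J^2\cdot J^{7/2}T^{-3/2}\|f\|_1^2\le J^{11/2}T^{-1-\eta}\le J/T .$$
This proves (2.11).

About $\rho_j$ we have used only that $\rho_j,\rho_j'\lesssim1$. The same estimate thus applies to both sums in
$$F'=\sum_j\rho_j'\,U(\theta_j)+\frac{iT}J\sum_j(J\rho_j\theta_j')\,\frac{U'(\theta_j)}{iT},$$
and it gives $\int_0^1|F'|^2\lesssim T/J$. Now (2.8) follows from Lemma 3 and the Cauchy–Schwarz inequality. ∎

## 3. The proof of Theorem 1

We assume Theorem 2 and take $d\mu=|\zeta(\frac12+it)|^4dt$. The first condition in (1.6) follows from (1.2). We have
$$\mu_n^2\le\int_n^{n+1}|\zeta(\tfrac12+it)|^8dt,\qquad\frac{28}{19}=\frac32-\frac1{38},$$
so Lemma 1 gives the second condition with $\eta=1/40$.

By (1.2) and integration by parts, the integral on the right of (1.7) equals
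$$\int_1^T(P_4+P_4')(\log t)\prod_{j=1}^k\ell(\alpha_jt)\,dt+O_{\boldsymbol\alpha,\varepsilon}(T^{7/8+\varepsilon}).$$
By (1.4) the integrand is the derivative of $tP_{\boldsymbol\alpha}(\log t)$. The range $0\le t\le1$ contributes $O_{\boldsymbol\alpha}(1)$ to (1.3), and Theorem 1 follows.

## 4. The proof of Theorem 2

We assume Theorem 3. Fix $K\ge2$, and restrict $\boldsymbol\alpha$ to the cube $\mathcal C=[1/K,K]^k$. In this section implied constants may also depend on $K$, $k$ and $\mu$. Let $T$ be a large power of $2$.

For a real measure $\nu$ on $[T,2T)$ write $\nu_n=|\nu|([n,n+1))$ and
$$N(\nu)=\sum_n\nu_n+T^{1/4+\eta/2}\Big(\sum_n\nu_n^2\Big)^{1/2}.$$
We first show that
$$\int_{1/K}^K\Big|\int E'(\alpha t)\,d\nu(t)\Big|\,d\alpha\ll T^{-4\tau}N(\nu), \tag{4.1}$$
where $\tau=\min(c_2,1)\,\eta/16$. We may suppose that $N(\nu)=1$.

Choose $\varphi$ equal to $1$ on $[1/K,2K]$, and let $S(y)=\int t^{-iy}d\nu(t)$. Plancherel's theorem for the Mellin transform gives
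$$\int_0^\infty\Big|\int E'(\alpha t)\varphi(\alpha t/T)\,d\nu(t)\Big|^2\frac{d\alpha}\alpha=\frac1{2\pi}\int_{\mathbb R}|S(y)|^2|M(y)|^2dy. \tag{4.2}$$
Here $|S(y)|\le1$. Put $y_0=T^{1+\eta/4}$.

The function $E'(t)=\zeta(\frac12+it)\zeta(\frac12-it)-\ell(t)$ is holomorphic and $O(T)$ for $\Re t\asymp T$, $|\Im t|\le\frac14$. By Cauchy's inequalities, each of its derivatives is $O(T)$ for real $t\asymp T$. Repeated integration by parts then yields $M(y)\ll_rT(T/|y|)^r$ for every $r\ge1$. So the range $|y|>y_0$ contributes $O(1/T)$ to (4.2).

Next, majorize the indicator of $[-y_0,y_0]$ by a Fejér kernel. Only pairs $t,t'$ with $|\log(t/t')|\ll1/y_0$ remain in the expansion of $|S|^2$, and these satisfy $|t-t'|\le1$. Hence
$$\int_{-y_0}^{y_0}|S(y)|^2dy\ll y_0\sum_n\nu_n^2\le T^{1/2-3\eta/4}.$$
We may therefore apply Theorem 3, with $\eta/2$ in place of $\eta$, to $\omega=|S|^2\mathbf 1_{[-y_0,y_0]}$. It shows that (4.2) is $\ll T^{-8\tau}$, which implies (4.1).

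For $T\le T'\le2T$ let
$$R(T',\boldsymbol\alpha)=\int_{[T,T')}\Big(\prod_{j=1}^k|\zeta(\tfrac12+i\alpha_jt)|^2-\prod_{j=1}^k\ell(\alpha_jt)\Big)d\mu(t).$$
The integrand equals $\sum_jE'(\alpha_jt)g_j(t)$, where
$$g_j(t)=\prod_{h<j}|\zeta(\tfrac12+i\alpha_ht)|^2\prod_{h>j}\ell(\alpha_ht)$$
does not depend on $\alpha_j$. Applying (1.2) in each variable, we get $\int_{\mathcal C}g_j(t)^2d\boldsymbol\alpha\ll L^{4k}$ uniformly for $T\le t\le2T$.

Let $\nu$ be the restriction of $g_j\,d\mu$ to $[T,T')$. Then $\nu_n^2\le\mu_n\int_{[n,n+1)}g_j^2\,d\mu$. By the Cauchy–Schwarz inequality and (1.6),
$$\int_{\mathcal C}N(\nu)\,d\boldsymbol\alpha\ll L^{2k}\bigg(\sum_{n<2T}\mu_n+T^{1/4+\eta/2}\Big(\sum_{n<2T}\mu_n^2\Big)^{1/2}\bigg)\ll T^{1+\varepsilon}.$$
Using (4.1) in the variable $\alpha_j$ and summing over $j$, we obtain
$$\int_{\mathcal C}|R(T',\boldsymbol\alpha)|\,d\boldsymbol\alpha\ll T^{1-4\tau+\varepsilon}. \tag{4.3}$$

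By (1.6), $\mu_n\ll T^{3/4}$ for $n<2T$. So there are integers $T=T_0<T_1<\dots<T_s=2T$ with $s\ll T^{\tau+\varepsilon}$ and $\mu([T_{r-1},T_r))\ll T^{1-\tau}$ for each $r$. Let $R^*(\boldsymbol\alpha)=\max_r|R(T_r,\boldsymbol\alpha)|$. From (4.3),
$$\operatorname{meas}\big\{\boldsymbol\alpha\in\mathcal C:R^*(\boldsymbol\alpha)>\tfrac12T^{1-\tau}\big\}\ll T^{-\tau}. \tag{4.4}$$

Let $\mathcal E_T$ be the set of $\boldsymbol\alpha\in\mathcal C$ with $R^*(\boldsymbol\alpha)>T^{1-\tau}$, and put $\varrho=T^{-k-4}$. The partial derivatives of $R$ with respect to the $\alpha_j$ are trivially $O(T^{k+3})$. Hence every point of $\mathcal C$ within $\varrho$ of $\mathcal E_T$ belongs to the set in (4.4). It follows that $\mathcal E_T$ is covered by $O(T^{-\tau}\varrho^{-k})$ balls of radius $2\varrho$. The points which lie in $\mathcal E_T$ for infinitely many powers $T$ of $2$ therefore form a set of Hausdorff dimension at most $k-\tau/(k+4)$.

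If $\boldsymbol\alpha\notin\mathcal E_T$, then $R(T',\boldsymbol\alpha)\ll T^{1-\tau}L^k$ for all $T'\in[T,2T]$. Indeed, the integral of the first product in $R$ is monotone in $T'$, while that of the second varies by $O(T^{1-\tau}L^k)$ between consecutive points $T_r$. For $T'<2T$ the same argument allows us to include the endpoint $T'$.

Summing over dyadic intervals gives (1.7), with error term $O(T^{1-\tau/2})$. The bound for the dimension does not depend on $K$, so we may let $K\to\infty$ through the integers. This proves Theorem 2.

## 5. The proof of Theorem 3

Denote the integral in (1.8) by $I$, and suppose that $I>0$. The function $f=I^{-1/2}\omega\overline M$ satisfies (2.3), because $\omega\le1$ and $\|f\|_1^2\le\int\omega$. With $u$ as in (2.4),
$$I^{1/2}=\int_{\mathbb R}f(y)M(y)\,dy=\int_0^\infty E'(t)\varphi(t/T)u(t)\,\frac{dt}t .$$
We insert (2.1), whose error term contributes $O(T^{-2/3})$. It suffices to treat the terms with $m>n$. The others reduce to these on taking complex conjugates and replacing $f(y)$ by $\overline{f(-y)}$.

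Let $\beta\le1/40$ be a positive absolute constant, to be chosen at the end. Let $Y$ be the largest power of $2$ not exceeding $T^{\beta\eta}$, and put
$$Q=[T^{\eta/10}],\qquad P=TY^{1/4}.$$
The constants $C$ below do not depend on $\beta$.

By the decay of $W$, the terms with $mn>P$ are negligible even when summed in absolute value. We may therefore restrict the sum to any convenient set $\mathcal S$ of $O(T^C)$ reduced fractions $m/n>1$ which contains all those with $mn\le P$. Now use (2.2) with $\sigma=1/L$. The range $|\Im w|>L$ is negligible, and we obtain
$$I^{1/2}\ll L^2\sup_{f,w}|\Sigma|+T^{-2/3},\qquad\Sigma=\sum_{m/n\in\mathcal S}(mn)^{-1/2-w}\,U\Big(\log\frac mn\Big). \tag{5.1}$$
The supremum is over $f$ and $w$ as in (2.3) and (2.4).

The fractions with denominator at most $Q$ divide $[1+1/Y,\,Y]$ into arcs $[r/q,r'/q']$, where $r'q-rq'=1$ and $q+q'>Q$. Call an arc *good* if $q,q'\ge Q/Y$, and *bad* otherwise. The reduced fractions in the interior of an arc are given, once each, by
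$$m=r(b-a)+r'a,\qquad n=q(b-a)+q'a\qquad(0<a<b,\ (a,b)=1). \tag{5.2}$$
We write $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4$, according as $m/n$

1. lies in $(1,1+1/Y)$ or in the interior of a bad arc;
2. is an endpoint of an arc;
3. lies in the interior of a good arc;
4. exceeds $Y$.

The part of $\mathcal S$ belonging to each class is specified as we go.

**The sum $\Sigma_1$.** We retain the fractions with $mn\le P$. Their logarithms are $\gg1/P$ apart, so Lemma 3 and (2.5) give
$$\sum|U(\log(m/n))|^2\ll P/T=Y^{1/4}.$$

It remains to bound $\sum1/(mn)$. For each $n$ there are at most $n/Y$ values of $m$ with $1<m/n<1+1/Y$, and these contribute $O(L/Y)$ in all.

In (5.2) we have $n^2\ge4a(b-a)qq'$. So an arc contained in $[h,h+1]$, where $h$ is an integer, contributes $O(L^2/h)$ times its length $1/(qq')$. A bad arc has an endpoint with denominator $d<Q/Y$, and its length is at most $2/(dQ)$. There are $O(d)$ such arcs in $[h,h+1]$ for each $d$, so their total length is $O(1/Y)$.

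Thus $\sum1/(mn)\ll L^3/Y$, and the Cauchy–Schwarz inequality gives
$$\Sigma_1\ll L^{3/2}Y^{-3/8}. \tag{5.3}$$

**The sum $\Sigma_2$.** We retain all $O(YQ^2)$ endpoints. By (2.10),
$$\Sigma_2\ll Y^CQ^2T^{-1/4}\ll Y^C/Q. \tag{5.4}$$

**The sum $\Sigma_3$.** To the $j$th good arc $[r_j/q_j,r_j'/q_j']$ we attach the functions
$$A_j(x)=r_j(1-x)+r_j'x,\qquad D_j(x)=q_j(1-x)+q_j'x,$$
$$\theta_j=\log(A_j/D_j),\qquad\rho_j=Q(A_jD_j)^{-1/2-w}.$$
On $[0,1]$ we have $Q/Y\le D_j\le Q$ and $D_j\le A_j\le YQ$.

By (5.2), $m=bA_j(a/b)$ and $n=bD_j(a/b)$. Hence $mn\le P$ implies $b\le b_0:=P^{1/2}Y/Q$. In every good arc we retain exactly the fractions with $b\le b_0$. Then
$$\Sigma_3=\frac1Q\sum_{\substack{0<a<b\le b_0\\(a,b)=1}}b^{-1-2w}\sum_j\rho_j(a/b)\,U(\theta_j(a/b)). \tag{5.5}$$

We check the hypotheses of Lemma 4 with $J=Q^2$ and $B=Y^6$. We have
$$\theta_j'=\frac1{A_jD_j},\qquad\frac{|A_j'|}{A_j}\le Y^2,\qquad\frac{|D_j'|}{D_j}\le Y,\qquad\frac1Y\ll\theta_j\le\log Y,$$
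and (2.6) follows. Moreover
$$\kappa_j=-2\frac{D_j'}{D_j}-\theta_j'-\frac{\theta_j'}{\theta_j}=-2\frac{D_j'}{D_j}+O\Big(\frac{Y^3}{Q^2}\Big),\qquad\frac{D_j'}{D_j}-\frac{D_h'}{D_h}=\frac{q_j'q_h-q_jq_h'}{D_jD_h}.$$
Thus (2.7) holds unless $q_j'q_h-q_jq_h'\ll Y^3$.

Fix $j$ and the value of this determinant. The solutions $(q_h,q_h')$ differ by multiples of $(q_j,q_j')$, so there are $O(Y)$ of them. Each solution determines the arc up to an integer translation, which leaves $O(Y)$ choices. Hence (2.7) fails for only $O(Y^5)$ indices $h$.

The points $a/b$ are at least $\Delta=b_0^{-2}$ apart, and $J/(T\Delta)=Y^{9/4}$. Also $\sum_{a<b\le b_0}b^{-2}\ll L$. Applying the Cauchy–Schwarz inequality and Lemma 4 to (5.5), we obtain
$$\Sigma_3\ll Y^C/Q. \tag{5.6}$$

**The sum $\Sigma_4$.** Consider the range $X<m/n\le2X$, where $X$ is a power of $2$ with $Y\le X\le P$. Here $mn\le P$ implies $n\le(P/X)^{1/2}$, and we retain all fractions satisfying the latter condition.

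Let $H=X/Y$, which is an integer, and put
$$z_j(x)=X+H(j+x),\qquad\theta_j=\log z_j,\qquad\rho_j=(z_j/X)^{-1/2-w}\qquad(0\le j<Y).$$
The fractions in question are the numbers $z_j(a/(Hn))$ with $1\le a\le Hn$ and $(a,n)=1$. Their contribution to $\Sigma_4$ is
$$X^{-1/2-w}\sum_{n\le(P/X)^{1/2}}n^{-1-2w}\sum_{\substack{1\le a\le Hn\\(a,n)=1}}\ \sum_{0\le j<Y}\rho_j\Big(\frac a{Hn}\Big)U\Big(\theta_j\Big(\frac a{Hn}\Big)\Big). \tag{5.7}$$

This time we use Lemma 4 with $J=Y$ and $B=L^2$. The conditions (2.6) hold, since $\theta_j'=H/z_j\asymp1/Y$. Further,
$$\kappa_j=-\frac H{z_j}\Big(1+\frac1{\log z_j}\Big).$$
The derivative of $z^{-1}(1+1/\log z)$ is at most $-z^{-2}$. Therefore, for all $j\ne h$,
$$|\kappa_j-\kappa_h|\ge\frac{H^2}{4X^2}=\frac1{4Y^2}.$$

The points $a/(Hn)$ are at least $\Delta=Y/P$ apart, so $J/(T\Delta)=Y^{1/4}$. Also
$$X^{-1}\sum_{n\le(P/X)^{1/2}}\ \sum_{a\le Hn}n^{-2}\ll L/Y .$$
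By the Cauchy–Schwarz inequality and Lemma 4, the expression (5.7) is $\ll L^CY^{-3/8}$. There are $O(L)$ values of $X$, so
$$\Sigma_4\ll L^CY^{-3/8}. \tag{5.8}$$

Finally, choose $\beta$ so small that $Y^C/Q\ll1/Y$ in (5.4) and (5.6). Then (5.1), (5.3), (5.4), (5.6) and (5.8) give
$$I^{1/2}\ll L^CY^{-3/8}\ll Y^{-1/3}.$$
This is (1.8) with $c_2=2\beta/3$. Theorem 3 is proved, and with it Theorems 2 and 1.
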